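\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title{Descent of nef tangent bundles along surjective morphisms}
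\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, a smooth projective image of a smooth
projective variety with nef tangent bundle again has nef tangent bundle.  In
characteristic $p$, the same holds for finite morphisms of degree prime to $p$
and fails in every degree divisible by $p$.  Both positive statements follow
from a sharp slope inequality that is valid on all curves of the target,
including those contained in the branch locus.  We then apply this inequality
to int-amplified endomorphisms and show that every curve on which the tangent
bundle is not nef lies in a proper totally invariant closed subset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Smooth projective varieties with nef tangent bundle include the rational
homogeneous spaces and the abelian varieties, and are expected to be built from
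these two classes.  Demailly--Peternell--Schneider \cite{DPS94} showed that,
over $\C$ and after a finite \'etale cover, such a variety is a smooth fibration
in Fano manifolds over an abelian variety.  Campana--Peternell \cite{CP91}
conjectured that the fibers are rational homogeneous; see \cite{MOSWW15} for a
survey.

A basic question about this class is whether it is closed under taking smooth
images:
\begin{equation}\label{eq:question}
f:X\longrightarrow Y\ \text{surjective},\quad T_X\ \text{nef}
\qquad\overset{?}{\Longrightarrow}\qquad T_Y\ \text{nef}.
\end{equation}
If $f$ is smooth, then $f^*T_Y$ is a quotient of $T_X$ and there is nothing to
prove.  This covers Mori contractions, which are smooth when $T_X$ is nef
\cite{DPS94,MOSWW15,KW20}.  For a general $f$, the differential
$T_X\to f^*T_Y$ is only generically surjective.  It shows that $T_Y$ is nef on
curves not contained in the set of critical values, and hence almost nef in the
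sense of \cite{DPS01}; compare \cite{Pet12}.  On the remaining curves it gives
no direct information.

For ramified covers, \eqref{eq:question} has, to our knowledge, remained open
outside of the cases in which $X$ is homogeneous and the possible targets have
been classified.  Lazarsfeld \cite{Laz84} treated projective space, and
Paranjape--Srinivas \cite{PS89} treated quadrics.  Hwang--Mok \cite{HM99}
settled the rational homogeneous spaces of Picard number one, and Lau
\cite{Lau09} studied higher Picard number.  Images of abelian varieties and
complex tori were determined by Debarre \cite{Deb89}, Hwang--Mok \cite{HM01},
and Demailly--Hwang--Peternell \cite{DHP08}.  Here we prove
\eqref{eq:question} in general.  The argument uses neither homogeneity nor any
classification.

\subsection*{Main results}

All varieties are defined over an algebraically closed field $k$.  We write
$\mathcal E\tw{\Delta}$ for the twist of a vector bundle $\mathcal E$ by a
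$\Q$-divisor class $\Delta$.  The first result answers \eqref{eq:question} and
shows that no positivity is lost in passing to the image.

\medskip\noindent
\textbf{Theorem A.}
Let $k$ have characteristic zero, and let $f:X\to Y$ be a surjective morphism
of smooth projective varieties.  If $T_X$ is nef, then $T_Y$ is nef.  More
generally, if $\Delta$ is a nef $\Q$-divisor on $Y$ and $T_X\tw{-f^*\Delta}$ is
nef, then $T_Y\tw{-\Delta}$ is nef.

\medskip
This is Theorem~\ref{thm:descent}.  It is deduced from an inequality on a
single curve of $Y$, which requires no global positivity.  For a vector bundle
$T$ on a smooth projective curve, let $\mu(T)$ be its asymptotic minimal slope.
In characteristic zero this is the smallest Harder--Narasimhan slope.

\medskip\noindent
\textbf{Theorem B.}
Let $k$ have characteristic zero, let $f:X\to Y$ be a flat surjective morphism
of smooth projective varieties of positive dimension, and let $\gamma:C\to Y$
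be a morphism from a smooth projective curve.  Put $Z=X\times_YC$, let $F$ be
the class of a fiber of $Z\to C$, and let $m$ be the least multiplicity of an
irreducible component of $Z$.  If $\delta\in\Q$ and $T_X|_Z\tw{-\delta F}$ is
nef, then
\[
\mu(\gamma^*T_Y)\ \geq\ \min\{\delta,\,m\delta\}.
\]

See Theorem~\ref{thm:slope}; both terms of the minimum are attained, by
Remark~\ref{rem:sharp}.  The third result determines the degrees for which
descent holds in positive characteristic.

\medskip\noindent
\textbf{Theorem C.}
Let $k$ have characteristic $p>0$, and let $d\geq1$.  The implication
\eqref{eq:question} holds for all finite surjective morphisms of degree $d$
between smooth projective varieties if and only if $p\nmid d$.

\medskip
This combines Theorem~\ref{thm:descent-p} and
Proposition~\ref{prop:counterexample}.  The counterexample is the family of
abelian surfaces constructed by Moret-Bailly \cite{MB81}.  Finally, the case
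$\delta<0$ of Theorem~B has a dynamical consequence.

\medskip\noindent
\textbf{Theorem D.}
Let $k$ have characteristic zero, and let $f$ be a surjective endomorphism of a
smooth projective variety $X$ such that $f^*H-H$ is ample for some ample
divisor $H$.  Every irreducible curve on which $T_X$ is not nef is contained in
a closed subset $\Sigma\subsetneq X$ with $f^{-1}(\Sigma)=\Sigma$.

\medskip
The precise statements are Theorem~\ref{thm:endomorphism} and
Corollary~\ref{cor:endomorphism}.

\subsection*{Curves in the branch locus}

If $T_Y$ is not nef, then on some curve $\gamma:C\to Y$ there is a line
subbundle $A\subset V:=\gamma^*\Omega_Y$ of positive degree.  The difficulty is
that the forms in $A$ may pull back to zero on every reduced curve lying over
$C$.  We therefore retain the first nonzero term of their pullback.

Locally, a generator of $A$ is the differential of a function $a$ on
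$Y\times C$ that vanishes along the graph of $\gamma$.  Pull this function back
to $X\times C$, and measure orders of vanishing on the normalized blow-up of
the scheme $Z$.  On each exceptional divisor, $a$ has the same order as the
ideal of $Z$.  In characteristic zero some derivative of $a$ has smaller order.
The smallest ratio of these two orders is thus a number $\lambda<1$.  The
leading term of $da$ is then a well-defined twisted tensor on one exceptional
divisor, and this divisor dominates $\PP(V)$.  When $T_X$ is nef, comparison
with the pseudo-effective cone of $\PP(V)$ gives
\[
\deg A\ \leq\ \lambda\cdot\mu_{\max}(V).
\]
The number $\lambda$ stays bounded away from $1$ as $A$ varies and as $C$ is
replaced by finite covers.  It follows that $\mu_{\max}(V)\leq0$.

The local mechanism is classical.  The comparison of a function with its
Jacobian ideal on a normalized blow-up goes back to Teissier \cite{Tei73}.
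Differentiating sections, at a cost measured by the positivity of the tangent
bundle, is the method of the zero estimates of Ein--Lazarsfeld--Nakamaye
\cite{ELN96}.  The point here is that, applied to the pulled-back graph, these
methods bound the maximal slope of $V$ by a proper fraction of itself.

\subsection*{Scope and organization}

We work with projective varieties throughout.  The reduction to curves does not
apply to non-projective K\"ahler manifolds, and we make no assertion about them.
The hypothesis of Theorem~B concerns all components of $Z$, because the
smallest ratio $\lambda$ may occur over any one of them.  We do not claim the
corresponding statement for a single component.

Section~2 fixes conventions for nef bundles and records the required bound for
pseudo-effective classes on a projective bundle.  Section~3 constructs the
leading term and proves the slope inequality.  Section~4 reduces Theorem~A to
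the flat case and treats positive characteristic.  Section~5 gives the
consequences for the structure of smooth images and for endomorphisms.

\section{Preliminaries}

In this section the characteristic of $k$ is arbitrary.  We first recall the
positivity results used below, and then describe the pseudo-effective classes
on a projective bundle over a curve in the form needed in Section~3.

\subsection{Basic notation}

Varieties are integral.  For a vector bundle $V$, we write $\PP(V)$ for the
bundle of rank-one quotients.  If a scheme is equipped with a morphism to a
smooth projective curve $C$, then $F$ denotes the pullback of the numerical
class of a point of $C$.  We omit pullbacks from the notation when the morphism
is clear.

Let $\mathcal E$ be a vector bundle on a projective scheme $Z$, and let
$\Delta$ be a $\Q$-Cartier divisor class.  The twist $\mathcal E\tw{\Delta}$ is
\emph{nef} if
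\[
\deg M+\deg\nu^*\Delta\geq0
\]
for every morphism $\nu$ from a smooth projective curve to $Z$ and every
quotient line bundle $M$ of $\nu^*\mathcal E$.  This agrees with the usual
definition by the Barton--Kleiman criterion
\cite[Proposition~6.1.18]{Laz04}.  Nefness is preserved by pullback, by passing
to quotient bundles, and by adding a nef class to $\Delta$.

We use two standard theorems.  The first is due to Hartshorne \cite{Har66} in
characteristic zero and to Barton \cite{Bar71} in positive characteristic.

\begin{theorem}\label{thm:tensor}
If $\mathcal E$ is ample and $N\geq1$, then $\mathcal E^{\otimes N}$ and the
divided power $(\Sym^N\mathcal E^\vee)^\vee$ are ample.  If
$\mathcal E\tw{\Delta}$ is nef, then $\mathcal E^{\otimes N}\tw{N\Delta}$ is
nef.
\end{theorem}

The second is the nonnegativity of cone classes in a nef bundle, due to
Fulton--Lazarsfeld \cite{FL83}, applied to the normal bundle of the diagonal;
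see \cite[\S\S8.2 and~8.4]{Laz04}.  We need it only in characteristic zero.

\begin{theorem}\label{thm:FL}
Let $X$ be a smooth projective variety with nef tangent bundle.  If $W$ and
$W'$ are subvarieties of complementary dimensions, then $W\cdot W'\geq0$.
\end{theorem}

\subsection{Slopes and pseudo-effective classes}

Let $T$ be a nonzero vector bundle on a smooth projective curve $C$.  Set
\begin{equation}\label{eq:mu}
\mu(T):=\inf\frac{\deg M}{\deg\rho},
\end{equation}
where $\rho:C'\to C$ runs through the finite morphisms from smooth projective
curves and $M$ runs through the quotient line bundles of $\rho^*T$.  The
infimum is finite because some twist of $T$ is globally generated.  By
definition, $T\tw{-\delta F}$ is nef if and only if $\delta\leq\mu(T)$.  Since
any two covers of $C$ are dominated by a third,
\begin{equation}\label{eq:mu-cover}
\mu(\rho^*T)=\deg\rho\cdot\mu(T).
\end{equation}
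The following lemma is well known; we include the short proof.

\begin{lemma}\label{lem:psef}
Put $V=T^\vee$, and let $\xi$ be the class of $\cO_{\PP(V)}(1)$.  Let
$\lambda\geq0$ and $x$ be rational numbers.  If $\lambda\xi-xF$ is
pseudo-effective on $\PP(V)$, then $x\leq-\lambda\,\mu(T)$.
\end{lemma}

\begin{proof}
We first show that a nonzero morphism $B\to\Sym^NV$, with $B$ a line bundle
and $N\geq1$, forces
\begin{equation}\label{eq:sym}
\deg B\leq-N\mu(T).
\end{equation}
Let $\delta<\mu(T)$ be rational.  Choose a finite cover $\rho:C'\to C$ and a
line bundle $L$ on $C'$ of degree $\delta\deg\rho$.  Then
$\rho^*T\otimes L^{-1}$ is ample.  By Theorem~\ref{thm:tensor}, so is
$\rho^*(\Sym^NV)^\vee\otimes L^{-N}$.  This bundle has a nonzero morphism to
$\rho^*B^{-1}\otimes L^{-N}$, and hence $-\deg B-N\delta>0$.  Letting $\delta$
tend to $\mu(T)$ gives \eqref{eq:sym}.

Now choose an integer $y$ such that $\xi+yF$ is ample.  For every rational
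$\epsilon>0$, the class $(\lambda+\epsilon)\xi-(x-\epsilon y)F$ is big, so a
multiple of it is effective.  By \eqref{eq:sym},
$x-\epsilon y\leq-(\lambda+\epsilon)\mu(T)$.  Let $\epsilon$ tend to zero.
\end{proof}

\section{The slope inequality}

In this section $f:X\to Y$ is a flat surjective morphism of smooth projective
varieties with $\dim Y\geq1$, and $\gamma:C\to Y$ is a morphism from a smooth
projective curve.  We put
\[
V:=\gamma^*\Omega_Y,\qquad Z:=X\times_YC,\qquad P:=X\times C.
\]
We first describe the exceptional divisors of the normalized blow-up of $P$
along $Z$.  We then attach an ideal of derivatives to each line subbundle of
$V$ and extract its leading term on one of these divisors.  The slope
inequality follows by pushing the resulting divisor class forward to $\PP(V)$.

\subsection{The normalized blow-up of the pulled-back graph}

Let $J\subset\cO_{Y\times C}$ be the ideal of the graph of $\gamma$.  It is
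locally generated by a regular sequence, and $J/J^2\cong V$.  The subscheme
$Z\subset P$ has ideal $I:=J\cO_P$.  Since $f\times\mathrm{id}_C$ is flat, $I$
is also locally generated by a regular sequence, and $I/I^2\cong V|_Z$.  The
blow-up $P_0\to P$ along $I$ therefore has exceptional divisor
\[
E_0=Z\times_C\PP(V),
\]
and $\cO(-E_0)|_{E_0}$ is the pullback of $\cO_{\PP(V)}(1)$.

Let $\widetilde P$ be the normalization of $P_0$, and write
\[
I\cO_{\widetilde P}=\cO_{\widetilde P}(-E),\qquad E=\sum_De_D\,D,
\]
where $D$ runs through the irreducible components of $E$.  We call these the
\emph{exceptional divisors}, also when $\dim Y=1$ and $\widetilde P=P$.  Thus
$e_D=\ord_D(I)$.

\begin{lemma}\label{lem:exceptional}
The following statements hold.
\begin{enumerate}
\item Every exceptional divisor $D$ maps onto $\PP(V)$, and $\cO(-E)|_D$ is the
pullback of $\cO_{\PP(V)}(1)$.
\item If $Z$ has an irreducible component of multiplicity $m$, then there is an
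exceptional divisor $D$ with $e_D\leq m$.
\item If $f$ is finite, then $\deg f=\sum_De_D\,[k(D):k(\PP(V))]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the cycle of $Z$ as $\sum_jm_j[Z_j]$.  Since $Z\to C$ is flat and proper,
every $Z_j$ maps onto $C$.  The cycle of $E_0$ is
$\sum_jm_j[Z_j\times_C\PP(V)]$.  The normalization
$\nu:\widetilde P\to P_0$ is finite, so every exceptional divisor maps onto a
component of $E_0$, and hence onto $\PP(V)$.  Together with $E=\nu^*E_0$, this
proves (1).

Since $\nu$ is birational, the projection formula
\cite[Proposition~2.3]{Ful98} gives an equality of cycles
\[
\sum_De_D\,\nu_*[D]=\sum_jm_j\,[Z_j\times_C\PP(V)].
\]
Comparing coefficients proves (2).  If $f$ is finite, then $E_0\to\PP(V)$ is
finite and flat of degree $\deg f$.  Pushing the same equality forward to
$\PP(V)$ proves (3).
\end{proof}

\begin{definition}\label{def:tame}
An exceptional divisor $D$ is \emph{tame} if $e_D$ is invertible in $k$ and the
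field extension $k(D)/k(C)$ is separable.
\end{definition}

\begin{lemma}\label{lem:tame}
There is a tame exceptional divisor $D$ with $e_D\leq m$ in each of the
following cases.
\begin{enumerate}
\item The field $k$ has characteristic zero, and $m$ is the least multiplicity
of an irreducible component of $Z$.
\item The field $k$ has characteristic $p>0$, and $f$ is finite of degree $m$
prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero every exceptional divisor is tame, and
Lemma~\ref{lem:exceptional}(2) applies.  In the second case, some summand in
Lemma~\ref{lem:exceptional}(3) is prime to $p$.  For the corresponding $D$, the
integer $e_D$ is prime to $p$ and at most $m$.  The extension $k(D)/k(\PP(V))$
has degree prime to $p$ and is therefore separable.  Since $k(\PP(V))$ is
purely transcendental over $k(C)$, the divisor $D$ is tame.
\end{proof}

\subsection{The ideal of derivatives}

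Fix a line subbundle $A\subset V=J/J^2$.  Local sections of $T_X$, pulled back
to $P$, act on $\cO_P$ as $\cO_C$-linear derivations.  Let $\alpha$ be a local
generator of $A$, and lift it to a local section $a$ of $J$.  Regarding $a$ as
a local section of $I$, we obtain a locally defined $\cO_P$-linear map
\begin{equation}\label{eq:theta}
\theta:T_X\otimes A\longrightarrow\cO_P,\qquad
v\otimes\alpha\longmapsto v(a).
\end{equation}
Such maps are defined near every point of $Z$.  A different choice replaces
$(\alpha,a)$ by $(u\alpha,ua+b)$, with $u$ a unit on $C$ and $b\in J^2$.  Since
\[
v(ua+b)=u\,v(a)+v(b)\qquad\text{and}\qquad v(b)\in I,
\]
any two of the maps \eqref{eq:theta} agree modulo $I$.  Consequently
\[
\fa:=I+\operatorname{im}(\theta)
\]
is a well-defined ideal sheaf on $P$, equal to $\cO_P$ away from $Z$.  Set
\begin{equation}\label{eq:lambda}
\lambda(A):=\min_D\frac{\ord_D(\fa)}{e_D},
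\end{equation}
where the minimum is taken over all exceptional divisors, tame or not.

\begin{lemma}\label{lem:drop}
If $D$ is a tame exceptional divisor, then $\ord_D(\fa)\leq e_D-1$.  In
particular,
\[
0\leq\lambda(A)\leq1-\frac1{e_D}.
\]
\end{lemma}

\begin{proof}
Put $e=e_D$ and $K=k(C)$.  Let $R$ be the local ring of $\widetilde P$ at the
generic point of $D$, with uniformizer $\pi$.  It is a $K$-algebra, because $D$
dominates $C$.  Choose $\alpha$ and $a$ as above near the image of this point.

The function $a$ is a local section of $\cO(-E)$.  Its restriction to $D$ is
the pullback of the section $\alpha$ of $\cO_{\PP(V)}(1)$.  This restriction is
nonzero by Lemma~\ref{lem:exceptional}(1).  Hence $a=w\pi^e$ for a unit
$w\in R$.

The ring $R$ is regular, essentially of finite type over $K$, and has residue
field separable over $K$.  Therefore $\Omega_{R/K}$ is free and $d\pi$ is part
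of a basis.  Choose a $K$-derivation $\partial:R\to R$ with $\partial\pi=1$.
Since $e$ is invertible in $k$, the element
\[
\partial a=e\,w\,\pi^{e-1}+\pi^e\,\partial w
\]
has order exactly $e-1$.  On the other hand, let $x_1,\ldots,x_d$ be \'etale
coordinates on $X$ near the image of the generic point of $D$.  The chain rule
gives
\[
\partial a=\sum_{i=1}^d\frac{\partial a}{\partial x_i}\,\partial x_i,
\qquad
\frac{\partial a}{\partial x_i}\in\fa,\quad\partial x_i\in R.
\]
Thus $\partial a\in\fa R$, which proves the lemma.
\end{proof}

Although $\theta$ is defined only modulo $I$, the inequality $\lambda(A)<1$
makes its leading term independent of all choices.

\begin{proposition}\label{prop:leading}
Assume that $\lambda(A)<1$.  Let $D$ be an exceptional divisor at which the
minimum in \eqref{eq:lambda} is attained, and put $e=e_D$ and $r=\ord_D(\fa)$.
Then there is a nonzero morphism
\[
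\Theta:(T_X\otimes A)^{\otimes e}|_D\longrightarrow\cO(-rE)|_D.
\]
\end{proposition}

\begin{proof}
For every exceptional divisor $D'$, the choice of $D$ gives
$e\ord_{D'}(\fa)\geq r\,e_{D'}$.  Since $\widetilde P$ is normal, it follows
that
\[
\fa^e\,\cO_{\widetilde P}\subseteq\cO_{\widetilde P}(-rE).
\]
Each local map $\theta$ therefore defines a local morphism
\[
(T_X\otimes A)^{\otimes e}\longrightarrow\cO_{\widetilde P}(-rE),\qquad
t_1\otimes\cdots\otimes t_e\longmapsto\theta(t_1)\cdots\theta(t_e).
\]
Let $\Theta$ be its restriction to $D$.  A local section of $\cO(-rE)$
restricts to zero on $D$ exactly when its order along $D$, as a function,
exceeds $re$.

Changing $\theta$ changes the displayed product by a section of
$I\fa^{e-1}\cO_{\widetilde P}$.  Such a section has order at least $e+(e-1)r$
along $D$, and this exceeds $re$ because $r<e$.  Hence the local restrictions
agree and glue to a morphism on $D$.

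Finally, $\ord_D(I)=e>r=\ord_D(\fa)$.  Some value $\theta(t)$ must therefore
have order exactly $r$.  Then $\theta(t)^e$ has order $re$, and so
$\Theta(t^{\otimes e})\neq0$.
\end{proof}

\subsection{The bound for the minimal slope}

\begin{proposition}\label{prop:contraction}
Let $\delta\in\Q$, and assume that $T_X|_Z\tw{-\delta F}$ is nef.  If
$A\subset V$ is a line subbundle with $\lambda(A)<1$, then
\[
\deg A+\delta\ \leq\ -\lambda(A)\,\mu(\gamma^*T_Y).
\]
\end{proposition}

\begin{proof}
Use the notation of Proposition~\ref{prop:leading}, so that $\lambda(A)=r/e$.
Put
\[
\mathcal M:=\cO_{\PP(V)}(r)\otimes A^{-e}.
\]
By Lemma~\ref{lem:exceptional}(1), we may view $\Theta$ as a nonzero morphism
$T_X^{\otimes e}|_D\to\mathcal M|_D$.

Choose a closed point of the generic fiber of $D\to\PP(V)$ at which $\Theta$
does not vanish, and let $W_0\subset D$ be its closure.  The image of
$\Theta|_{W_0}$ has the form $\mathfrak b\otimes\mathcal M$ for a nonzero ideal
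sheaf $\mathfrak b$.  Let $W\to W_0$ be the blow-up of $\mathfrak b$, and write
$\mathfrak b\cO_W=\cO_W(-G)$.  Thus $G$ is an effective Cartier divisor, the
morphism $g:W\to\PP(V)$ is surjective and generically finite, and there is a
surjection
\[
T_X^{\otimes e}|_W\longrightarrow g^*\mathcal M\otimes\cO_W(-G).
\]
The morphism $W\to P$ factors through $Z$.  By Theorem~\ref{thm:tensor}, the
twist $T_X^{\otimes e}|_W\tw{-e\delta F}$ is nef.  Hence
\[
g^*\bigl(c_1(\mathcal M)-e\delta F\bigr)
\]
is the sum of a nef class and the effective class $G$.  Pushing forward by $g$
and dividing by $e\deg g$, we find that
\[
\lambda(A)\,\xi-(\deg A+\delta)F
\]
is pseudo-effective on $\PP(V)$.  Lemma~\ref{lem:psef} gives the assertion.
\end{proof}

\begin{theorem}\label{thm:slope}
Assume that one of the two cases of Lemma~\ref{lem:tame} holds, and let $m$ be
the integer specified there.  If $\delta\in\Q$ and $T_X|_Z\tw{-\delta F}$ is
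nef, then
\[
\mu(\gamma^*T_Y)\ \geq\ \min\{\delta,\,m\delta\}.
\]
\end{theorem}

\begin{proof}
Put $s=-\mu(\gamma^*T_Y)$.  Dualizing \eqref{eq:mu} gives
\begin{equation}\label{eq:s}
s=\sup\frac{\deg A}{\deg\rho},
\end{equation}
where $\rho:C'\to C$ runs through the finite covers and $A$ runs through the
line subbundles of $\rho^*V$.

Fix such a pair $(\rho,A)$, and apply the preceding constructions to
$\gamma\circ\rho$.  The nefness hypothesis holds on $Z\times_CC'$ with
$\delta\deg\rho$ in place of $\delta$.  The integer $m$ is unchanged: in the
first case $\rho$ is generically \'etale and all components of $Z$ dominate
$C$, while in the second case $m=\deg f$.  Lemmas~\ref{lem:tame}
and~\ref{lem:drop} give $0\leq\lambda(A)\leq1-1/m$.
Proposition~\ref{prop:contraction} and \eqref{eq:mu-cover} then give
\[
\frac{\deg A}{\deg\rho}+\delta\ \leq\ \lambda(A)\,s
\ \leq\ \max\Bigl\{0,\Bigl(1-\frac1m\Bigr)s\Bigr\}.
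\]
The right-hand side does not depend on $(\rho,A)$.  By \eqref{eq:s}, it is an
upper bound for $s+\delta$.  If $s\leq0$, this says that $-s\geq\delta$.  If
$s>0$, it says that $-s\geq m\delta$.
\end{proof}

\begin{remark}\label{rem:sharp}
Both bounds are attained.  For $\delta\geq0$ one may take $f$ to be the
identity.  For $\delta<0$, consider the fiberwise $m$-th power map
$\mathbb F_1\to\mathbb F_m$ between Hirzebruch surfaces, and let $C$ be the
negative section of $\mathbb F_m$.  Then $Z$ is $m$ times the negative section
of $\mathbb F_1$.  The hypothesis holds with $\delta=-1$, and
$\mu(T_{\mathbb F_m}|_C)=-m$.
\end{remark}

\section{Descent of nefness}

We now pass from curves to the whole target.  The slope inequality requires
flatness, and we first check that this is automatic when $T_X$ is nef.  We then
prove Theorem~A and determine its range of validity for finite morphisms in
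positive characteristic.

\subsection{Reduction to flat morphisms}

\begin{lemma}\label{lem:flat}
Let $k$ have characteristic zero, and let $f:X\to Y$ be a surjective morphism
of smooth projective varieties.  If $T_X$ is nef, then $f$ is flat.
\end{lemma}

\begin{proof}
Put $d=\dim X$ and $n=\dim Y$; we may assume that $n\geq1$.  Since $X$ and $Y$
are smooth, it suffices to show that all fibers have dimension $d-n$.  Suppose
that a fiber has an irreducible component $G$ of dimension $g>d-n$.  Then
$1\leq g<d$.

Let $H$ be very ample on $X$, and let $W$ be the intersection of $g$ general
members of $|H|$.  It is irreducible of dimension $d-g$, and $W\cdot G>0$.
Since $d-g<n$, there is an effective divisor $B$ on $Y$ containing $f(W)$.
Thus $W$ is contained in the support of $f^*B$.

Choose $l$ such that $\mathcal I_W(lH)$ is globally generated.  A general
member of this linear system contains none of finitely many given subvarieties
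of dimension greater than $d-g$.  We can therefore cut $f^*B$ properly by $g-1$
members of $|lH|$ that contain $W$.  The result is an effective cycle $S$ of
dimension $d-g$ having $W$ as a component.  By Theorem~\ref{thm:FL},
\[
S\cdot G\ \geq\ W\cdot G\ >\ 0.
\]
However, $S\cdot G=f^*B\cdot(lH)^{g-1}\cdot G=0$, because $f$ contracts $G$ to
a point.  This contradiction proves the lemma.
\end{proof}

\subsection{Characteristic zero}

\begin{theorem}\label{thm:descent}
Let $k$ have characteristic zero, let $f:X\to Y$ be a surjective morphism of
smooth projective varieties, and let $\Delta$ be a nef $\Q$-divisor on $Y$.  If
$T_X\tw{-f^*\Delta}$ is nef, then $T_Y\tw{-\Delta}$ is nef.  In particular, if
$T_X$ is nef, then so is $T_Y$.
\end{theorem}

\begin{proof}
We may assume that $\dim Y\geq1$.  Since $f^*\Delta$ is nef, the bundle $T_X$
is nef, and $f$ is flat by Lemma~\ref{lem:flat}.  Let $\gamma:C\to Y$ be a
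morphism from a smooth projective curve, and put
$\delta=\deg\gamma^*\Delta\geq0$.  On $Z=X\times_YC$, the pullback of
$f^*\Delta$ is numerically equivalent to $\delta F$.  Hence
$T_X|_Z\tw{-\delta F}$ is nef, and Theorem~\ref{thm:slope} gives
\[
\mu(\gamma^*T_Y)\geq\min\{\delta,m\delta\}=\delta.
\]
Every quotient line bundle of $\gamma^*T_Y$ thus has degree at least
$\deg\gamma^*\Delta$, as required.
\end{proof}

\subsection{Positive characteristic}

\begin{theorem}\label{thm:descent-p}
Let $k$ have characteristic $p>0$.  The conclusion of
Theorem~\ref{thm:descent} holds for every finite surjective morphism
$f:X\to Y$ of smooth projective varieties whose degree is prime to $p$.
\end{theorem}

\begin{proof}
A finite surjective morphism between smooth varieties is flat.  Repeat the
proof of Theorem~\ref{thm:descent}, using the second case of
Theorem~\ref{thm:slope}.
\end{proof}

\begin{proposition}\label{prop:counterexample}
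Let $k$ have characteristic $p>0$, and let $d$ be a positive multiple of $p$.
There is a finite surjective morphism $X\to Y$ of degree $d$ between smooth
projective threefolds such that $T_X$ is globally generated and $T_Y$ is not
nef.
\end{proposition}

\begin{proof}
Let $S$ be the square of a supersingular elliptic curve, and put
$X=S\times\PP^1$.  Its tangent bundle is globally generated.  Moret-Bailly
\cite{MB81} constructs an isogeny $X\to Y$ of degree $p$ between abelian
schemes over $\PP^1$ such that
\[
\operatorname{Lie}(Y/\PP^1)\cong\cO(-p)\oplus\cO(1).
\]
This bundle is the normal bundle of the zero section of $Y$.  The restriction
of $T_Y$ to that section therefore has the quotient $\cO(-p)$, and $T_Y$ is not
nef.  To obtain degree $d$, precompose with the endomorphism of $X$ induced by
a self-map of $\PP^1$ of degree $d/p$.
\end{proof}

\begin{remark}
The morphism in Proposition~\ref{prop:counterexample} is inseparable.  We do
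not decide \eqref{eq:question} for separable morphisms of degree divisible by
$p$.
\end{remark}

\section{Applications}

In this section $k$ has characteristic zero.  We first combine
Theorem~\ref{thm:descent} with the structure theory of nef tangent bundles.  We
then apply the slope inequality to the iterates of an endomorphism, where the
dependence on the multiplicity $m$ is essential.

\subsection{The structure of smooth images}

The main theorem of \cite{DPS94} states that a complex projective manifold with
nef tangent bundle has a finite \'etale cover whose Albanese morphism is a
smooth fibration, the fibers being Fano manifolds with nef tangent bundle.
This description now passes to all smooth images.

\begin{corollary}\label{cor:structure}
Let $f:X\to Y$ be a surjective morphism of smooth complex projective varieties,
with $\dim Y\geq1$ and $T_X$ nef.
\begin{enumerate}
\item A finite \'etale cover of $Y$ is a smooth fibration over an abelian
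variety whose fibers are Fano manifolds with nef tangent bundle.
\item If $X$ is Fano, then $Y$ is Fano.  If moreover $\dim Y\leq5$, then $Y$ is
rational homogeneous.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:descent} shows that $T_Y$ is nef, which gives (1).  If $X$ is
Fano, then $X$ and hence $Y$ are rationally connected.  Thus $Y$ is simply
connected and has trivial Albanese variety, so it is Fano by (1).  Fano
manifolds of dimension at most five with nef tangent bundle are rational
homogeneous; see \cite{Kan17} and the references there.
\end{proof}

No restriction on $\dim X$ is needed in (2).  The preprint \cite{OAI26} treats
the Campana--Peternell conjecture in dimension six and extends the last
assertion accordingly.

\begin{remark}
If $T_X$ is ample and $H$ is ample on $Y$, then $T_X\tw{-\epsilon f^*H}$ is nef
for small $\epsilon>0$.  Theorem~\ref{thm:descent} shows that $T_Y$ is ample.
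Lazarsfeld's theorem \cite{Laz84}, that a positive-dimensional smooth image of
projective space is a projective space, therefore follows from the statement of
Mori's characterization of $\PP^n$ by ampleness of the tangent bundle
\cite{Mori79}.  The original argument adapts Mori's proof to curves through a
point outside the branch locus.
\end{remark}

\subsection{Int-amplified endomorphisms}

Let $X$ be a smooth projective variety, and let $f:X\to X$ be a surjective
endomorphism.  Following \cite{Meng20}, we call $f$ \emph{int-amplified} if
$f^*H-H$ is ample for some ample divisor $H$.  Such an $f$ is finite and flat,
and hence open.  A closed subset $\Sigma$ is \emph{totally invariant} if
$f^{-1}(\Sigma)=\Sigma$.

In this subsection, points are scheme-theoretic points, and the dimension of a
point is that of its closure.  Let $\mult_x(f^l)$ be the length at $x$ of the
fiber of $f^l$ through $x$.  It is upper semicontinuous in $x$.  Indeed,
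$\mult_x(f^l)\geq j$ exactly when the sheaf of relative principal parts of
order $j-1$ of $f^l$ has fiber of dimension at least $j$ at $x$.  Put
\[
m_l(y):=\min_{f^l(x)=y}\mult_x(f^l),\qquad
\kappa(y):=\liminf_{l\to\infty}m_l(y)^{1/l}.
\]
Since $f^l$ is open, the function $m_l$ is also upper semicontinuous.
Multiplicities multiply under composition of flat morphisms, and so
\begin{equation}\label{eq:cocycle}
m_{j+l}(y)\leq\mult_x(f^j)\,m_l(x)\qquad\text{whenever }f^j(x)=y.
\end{equation}

The next lemma is a variant of the description of the exceptional set of an
endomorphism by asymptotic multiplicities, due to Favre--Jonsson \cite{FJ03}
and Dinh--Sibony \cite{DS10}.  We prove the form that we need.

\begin{lemma}\label{lem:exceptional-set}
Let $f$ be int-amplified.  If $\kappa(y)>1$, then $y$ lies in a proper totally
invariant closed subset of $X$.
\end{lemma}

\begin{proof}
By an iterated preimage of a point we mean a preimage under $f^j$ for some
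$j\geq0$.  Let $S$ be the set of points $z$ with $\kappa(z)>1$ whose closure
contains an iterated preimage of $y$.  It contains $y$.  It is stable under
taking preimages: if $f(z')=z$, then $\kappa(z')\geq\kappa(z)$ by
\eqref{eq:cocycle}, and the closure of $z'$ maps onto the closure of $z$.

Choose $z\in S$ of maximal dimension, and let $O\subset S$ be the set of its
iterated preimages.  All points of $O$ have the same dimension.  Fix a real
number $b$ with $1<b<\kappa(z)$, and consider the closed set
\[
B:=\{x\in X: m_l(x)\geq b^l\ \text{for all }l\geq0\}.
\]
Let $w\in O$.  Since $\kappa(w)>b$, the sequence $m_l(w)/b^l$ tends to infinity
and attains its minimum at some $l=j$.  Choose $x$ with $f^j(x)=w$ and
$\mult_x(f^j)=m_j(w)$.  By \eqref{eq:cocycle},
\[
m_j(w)\,m_l(x)\ \geq\ m_{j+l}(w)\ \geq\ b^l\,m_j(w)
\]
for all $l$, so that $x\in B\cap O$.  The generic point of any irreducible
component of $B$ containing $x$ belongs to $S$.  By maximality of the
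dimension, it equals $x$.  Thus every point of $O$ lies in the forward orbit of
a point of $O$ that is a generic point of $B$, and there are only finitely many
such points.

The forward orbit of a point $x\in O$ meets $O$ in a finite set.  Indeed, write
$f^i(x)=z$.  If $f^j(x)\in O$ for some $j>i$, then $z$ is periodic and the
whole orbit is finite.  It follows that $O$ is finite.  Since $f$ is surjective
and $f^{-1}(O)\subseteq O$, we have $f^{-1}(O)=O$.

Let $\Sigma$ be the closure of $O$.  It is totally invariant because $f$ is
open.  It contains an iterated preimage of $y$, and hence contains $y$.
Finally, $\kappa=1$ at the generic point of $X$, so $\Sigma\neq X$.
\end{proof}

\begin{theorem}\label{thm:endomorphism}
Let $f$ be an int-amplified endomorphism of a smooth projective variety $X$.
Every irreducible curve $C_0\subset X$ such that $T_X|_{C_0}$ is not nef is
contained in a proper totally invariant closed subset.
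\end{theorem}

\begin{proof}
Choose an ample divisor $H$ and a rational number $q>1$ such that $f^*H-qH$ is
nef.  Then $(f^l)^*H-q^lH$ is nef for every $l\geq1$.  Choose an integer $c>0$
such that $T_X\tw{cH}$ is nef.  It follows that
\[
T_X\bigl\langle c\,q^{-l}(f^l)^*H\bigr\rangle
\]
is nef.

Let $\gamma:C\to X$ be the normalization of $C_0$, and let $y$ be the generic
point of $C_0$.  Apply Theorem~\ref{thm:slope} to $f^l$ and $\gamma$, with
$\delta=-c\,q^{-l}(H\cdot C_0)$.  The components of the corresponding scheme
$Z$ are indexed by the points $x$ with $f^l(x)=y$, and have multiplicities
$\mult_x(f^l)$.  We obtain
\[
\mu(\gamma^*T_X)\ \geq\ -\,c\,(H\cdot C_0)\,\frac{m_l(y)}{q^l}
\qquad\text{for all }l\geq1.
\]
The left-hand side is negative and independent of $l$.  Hence
$\kappa(y)\geq q>1$, and Lemma~\ref{lem:exceptional-set} applies.
\end{proof}

\begin{corollary}\label{cor:endomorphism}
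If $X$ admits an int-amplified endomorphism whose proper totally invariant
closed subsets are all finite, then $T_X$ is nef.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:endomorphism}, the restriction of $T_X$ to every
irreducible curve is nef.
\end{proof}

\begin{remark}
The totally invariant subset cannot be omitted from
Theorem~\ref{thm:endomorphism}.  The toric power maps of a Hirzebruch surface
$\mathbb F_m$, with $m\geq1$, are int-amplified for every exponent greater than
one.  The tangent bundle is not nef on the negative section, and that section
is totally invariant.
\end{remark}

\end{document}
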